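# Long-time behavior and inviscid limit of small solutions to the one-dimensional Navier–Stokes–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the constant equilibrium of the electron Navier–Stokes–Poisson system on the line is stable under small localized perturbations whose size does not depend on the viscosity $\nu$. The density perturbation decays at the dispersive rate $t^{-1/2}$, uniformly in $\nu\in[0,1]$, for general pressure laws and without a neutrality assumption. The solutions converge to the Euler–Poisson solution uniformly for all times at every rate $\nu^\theta$ with $\theta<\frac12$, and no exponent above $\frac12$ is possible. A single asymptotic formula describes the passage from modified scattering to viscous decay.

## 1 Introduction

We consider a viscous electron fluid moving on the real line against a fixed uniform background of ions:
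$$
\rho_t+(\rho v)_y=0,\qquad \rho(v_t+vv_y)+P(\rho)_y=\nu\big(\mu(\rho)v_y\big)_y+\rho E,\qquad E_y=\rho-1,\quad E_t=-\rho v. \tag{1.1}
$$
Here $\rho$ is the density, $v$ the velocity, $E$ the electric force and $\nu\in[0,1]$ the inverse Reynolds number. The pressure $P$ and the viscosity law $\mu$ are smooth, with $P'(1),\mu(1)>0$. We choose units such that $P'(1)=\mu(1)=1$. At $\nu=0$ one recovers the Euler–Poisson system.

In the mass coordinate $x=y+E(y,t)$, the displacement $X=y-x=-E$ satisfies $X_t=v$ and $w:=X_x=\rho^{-1}-1$. System (1.1) becomes
$$
X_{tt}+X=\partial_x\big[\sigma(w)+\nu\partial_tB(w)\big], \tag{1.2}
$$
where $\sigma(w)=P(1)-P(\frac1{1+w})$, $B'(w)=\frac1{1+w}\mu(\frac1{1+w})$ and $B(0)=0$. Thus $\sigma'(0)=B'(0)=1$, and we write $\sigma(w)=w+\sigma_2w^2+\sigma_3w^3+O(w^4)$. If the plasma carries a net charge, then $X$ is not localized and $w$ is the natural unknown. We cover both situations by studying
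$$
\phi_{tt}+\phi=\partial_x^{2-k}\big[\sigma(w)+\nu\partial_tB(w)\big],\qquad w=\partial_x^k\phi,\qquad k\in\{0,1\}. \tag{1.3}
$$

Small solutions can decay through dispersion or through dissipation. For $\nu=0$, dispersion prevents shock formation in small irrotational flows. This was proved by Guo [5] in three dimensions, see [4] for non-neutral data, and in [10, 15] in two dimensions. Guo, Han and Zhang [6] treated the line, for neutral data and $P(\rho)=\rho^3/3$. There the nonlinearity is of long range and produces a logarithmic phase correction, as in Delort's theorem on quasilinear Klein–Gordon equations [2]. For fixed $\nu>0$ one can use parabolic methods, see [16] in three dimensions and [21] for large data on the line. These methods do not give bounds that survive as $\nu\to0$.

Rousset and Sun [17] raised the problem of stability uniformly in $\nu$. They solved it in three dimensions, for data whose rotational part is $O(\nu)$; see also [20] for Riesz interactions. In two dimensions Sun [19] reached times $\nu^{-1+\vartheta}$ with $\vartheta>0$ small, and all times for an irrotational model. To our knowledge, the one-dimensional problem has remained open. Its particular difficulty is that the inviscid solution is never close to a free wave, so the resonant cubic interaction has to be followed through the viscous time scale $1/\nu$. In this paper we settle this problem and justify the inviscid limit for all times.

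### 1.1 Main results

We fix $r=20$ and make no attempt to optimize regularity. For real Schwartz functions $\phi_0,\phi_1$ we set
$$
\varepsilon=\|\phi_0\|_{H^{N+2}}+\|\phi_1\|_{H^N}+\|x\phi_0\|_{H^2}+\|x\phi_1\|_{H^2}.
$$

**Theorem 1.1 (Global existence and uniform decay).** *There exist $N\in\mathbb N$ and $\varepsilon_0,C>0$, depending only on $\sigma$ and $B$, with the following property. If $\varepsilon\le\varepsilon_0$, then for every $\nu\in[0,1]$ equation (1.3) has a unique solution $\phi^\nu\in C^\infty([0,\infty),\mathcal S(\mathbb R))$ with data $(\phi^\nu,\phi^\nu_t)(0)=(\phi_0,\phi_1)$. For all $t\ge0$,*
$$
\|(\phi^\nu,\phi^\nu_t)(t)\|_{W^{r,\infty}}\le\frac{C\varepsilon}{(1+t)^{1/2}},\qquad \|\phi^\nu(t)\|_{H^1}+\|\phi^\nu_t(t)\|_{L^2}\le\frac{C\varepsilon}{(1+\nu t)^{1/4}}.
$$

The case $k=1$ gives uniform $t^{-1/2}$ decay of $(\rho-1,v,E)$ for neutral data in (1.1). The case $k=0$ allows a net charge and different velocities at $\pm\infty$. One then recovers $X$ by solving (1.2) as an ODE in $t$, and obtains the same decay for $\rho-1$ and $v_y$.

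**Theorem 1.2 (Inviscid limit for all times).** *Let $0<\theta<\frac12$. One can choose $N,\varepsilon_0,C$ in Theorem 1.1, now also depending on $\theta$, such that*
$$
\mathcal D(\nu):=\sup_{t\ge0}\big\|(\phi^\nu-\phi^0,\phi^\nu_t-\phi^0_t)(t)\big\|_{W^{r,\infty}}\le C\varepsilon\nu^\theta,\qquad \nu\in(0,1].
$$

For $k=1$ this controls the difference of the particle paths as well, so the same rate holds for $(\rho,v,E)$ in Eulerian coordinates. The endpoint $\theta=\frac12$ is not covered by our proof.

To describe the asymptotics, let $\omega(\xi)=\sqrt{1+\xi^2}$, $D=-i\partial_x$, $U^\nu=\phi^\nu_t+i\omega(D)\phi^\nu$ and
$$
c(\xi)=\tfrac1{24}\,\xi^{2+2k}\big(9\sigma_3+8\sigma_2^2\xi^2\big).
$$

**Theorem 1.3 (Viscous modified scattering).** *In the setting of Theorem 1.1 there is a continuous function $W\in L^2(\mathbb R)$, independent of $\nu$, such that*
$$
\Theta_\nu(\xi,t)=W(\xi)\exp\Big(-\tfrac12\nu\xi^2t+ic(\xi)|W(\xi)|^2\int_1^te^{-\nu\xi^2s}\,\frac{ds}s\Big)
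$$
*satisfies*
$$
\big\|\widehat{U^\nu}(t)-e^{it\omega}\Theta_\nu(t)\big\|_{L^2}\le C\varepsilon\,(t^{-1}+\nu)^{1/70},\qquad t\ge1,\ \nu\in[0,1]. \tag{1.4}
$$
*If $W\not\equiv0$, then $\liminf_{\nu\to0}\nu^{-1/2}\mathcal D(\nu)>0$. For $k=1$ this is the case for all nonzero data.*

Thus the nonlinear phase at frequency $\xi$ grows like $\log t$ until time $(\nu\xi^2)^{-1}$ and then freezes.

### 1.2 Technical summary

We first construct a modified energy whose growth rate is $O(\varepsilon/t)$ and which retains the full viscous dissipation. This combines Shatah's normal form [18], the modified energy method [8], and a multiplier going back to Kanel' [11]. For inviscid Klein–Gordon equations on the line, such energies appear in [6, 7]. The dissipation yields a gain of $(\nu t)^{-1/2}$ per derivative. Hence $\nu\partial_x^2$ counts as $1/t$ in error terms, a principle used in [17].

Next we estimate $Z\phi$, where $Z=t\partial_x+x\partial_t$ is the Lorentz boost [14]. It does not commute with the viscosity, and our bound grows like $(\nu t)^{1/4}$.

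We then remove the quadratic and the nonresonant cubic terms from the equation. For the semilinear Klein–Gordon equation with the same damping and fixed viscosity, this two-step elimination was carried out near frequency zero by Garénaux and de Rijk [3]. We need it at all frequencies and uniformly in $\nu$. Testing by wave packets, a method of Ifrim and Tataru [9], leads to the reduced equation
$$
\partial_t\gamma=-\tfrac12\nu\xi^2\gamma+\frac{ic(\xi)}t|\gamma|^2\gamma+\text{error}.
$$
The error is integrable up to time $\nu^{-6}$, in spite of the growth of $Z\phi$. After that time, dissipation alone controls the nonlinearity.

**Organization.** Notation and local theory are in §2. The modified energy is built in §3 and applied in §4. The normal form occupies §5, and the reduced equation is derived in §6. The theorems are proved in §7.

## 2 Notation and local existence

We write $\|\cdot\|$ for the $L^2$-norm and $\langle s\rangle=\sqrt{1+s^2}$. We abbreviate $\partial=\partial_x$, $\omega=\omega(D)$, $\Box=\partial_t^2-\partial_x^2$ and $\mathcal L=\Box+1$. The Fourier transform is unitary. Constants in $\lesssim$ never depend on $\nu$, $t$ or the data. We drop the superscript $\nu$ and set
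$$
e(Y)^2=\|Y\|_{H^1}^2+\|Y_t\|^2+\nu^2\|Y_{xx}\|^2,\qquad d(Y)^2=\|Y_x\|_{H^1}^2+\|Y_{xt}\|^2,
$$
$$
A=\|(\phi,\phi_t)\|_{W^{r,\infty}},\qquad A_2=\|\partial^2(\phi,\phi_t)\|_{W^{r-2,\infty}},\qquad M=A^2+\nu A_2 .
$$
Higher time derivatives of $\phi$ are eliminated through (1.3), each at the cost of at most two space derivatives. For small $A$, it follows that $\mathcal L\phi$ and its space-time derivatives up to order five are $O(M)$ in $L^\infty$.

Let $\Delta=3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2)$, and let $\Lambda$ be the bilinear Fourier multiplier with symbol $1/\Delta$. The letter $T$ denotes any bilinear multiplier with symbol $p/\Delta$, where $p$ is a polynomial of degree at most two. The ordinary product is an example. By the Coifman–Meyer theorem [1], $T$ maps $L^{q_1}\times L^{q_2}$ to $L^2$ if $q_1,q_2\in[2,\infty]$ and $q_1^{-1}+q_2^{-1}=\frac12$.

For integers $p_i\ge s_i\ge0$ and $L=\sum(p_i-s_i)$, the Hölder and Gagliardo–Nirenberg inequalities give
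$$
\Big\|\prod_i\partial^{p_i}f_i\Big\|\lesssim\sum_i\|\partial^{L+s_i}f_i\|\prod_{l\ne i}\|\partial^{s_l}f_l\|_\infty. \tag{2.1}
$$
The same proof applies to $T$. In particular, if $p\le m_1$, $q\le m_2$ and $p+q\ge\max\{m_1,m_2\}$, then
$$
\|T(\partial^pf,\partial^qg)\|\lesssim\|\partial^{p+q-m_2}f\|_\infty\|\partial^{m_2}g\|+\|\partial^{m_1}f\|\,\|\partial^{p+q-m_1}g\|_\infty. \tag{2.2}
$$
An integration by parts also gives
$$
\|f_x\|_{L^4}^2\lesssim\|f\|\,\|f_{xx}\|_\infty. \tag{2.3}
$$

For small $A$, equation (1.3) is a symmetrizable hyperbolic ($\nu=0$) or hyperbolic-parabolic ($\nu>0$) system for $(\phi,\phi_x,\phi_t)$. The classical theory [12, 13] provides a unique maximal smooth solution on an interval $[0,T_{\max})$. It can be continued as long as $A$ stays small and the norm of $(\phi,\phi_t)$ in $H^{N+1}\times H^N$ stays bounded. Energy estimates with polynomial weights show that it remains in the Schwartz class. No uniformity in $\nu$ is needed in these statements.

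## 3 Eliminating quadratic terms from the energy

We begin with a real form of the normal form transformation. Put $\Lambda^\sharp(f,g)=2\partial\Lambda(f_x,g)-\Lambda(f,g)$.

**Lemma 3.1.** *Given $f$ and $g$, define*
$$
S_0=\Lambda(f,g)+2\Lambda(f_x,g_x)+2\Lambda(f_t,g_t),\qquad S_1=\Lambda^\sharp(f,g_t)+\Lambda^\sharp(g,f_t).
$$
*Then*
$$
\begin{aligned}
\partial_tS_0-S_1&=2\Lambda(\mathcal Lf,g_t)+2\Lambda(f_t,\mathcal Lg),\\
\partial_tS_1+\omega^2S_0-fg&=\Lambda^\sharp(f,\mathcal Lg)+\Lambda^\sharp(g,\mathcal Lf).
\end{aligned}\tag{3.1}
$$

*Proof.* With $\zeta=\xi_1+\xi_2$, the symbol of $\Lambda^\sharp$ is $-(1+2\xi_1\zeta)/\Delta$. Insert $f_{tt}=\mathcal Lf-\omega^2f$ and $g_{tt}=\mathcal Lg-\omega^2g$. The first identity follows from $1-2\xi_1\xi_2-2(1+\xi_1^2)=-(1+2\xi_1\zeta)$. In the second one, the terms in $(f_t,g_t)$ cancel, and
$$
(1+2\xi_1\zeta)(1+\xi_2^2)+(1+2\xi_2\zeta)(1+\xi_1^2)+(1+\zeta^2)(1-2\xi_1\xi_2)=\Delta. \qquad\square
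$$

In the rest of this section, $A$ and $M\ge A^2$ may be any nonnegative functions of time, with $A$ small. Let $a,b$ be real coefficients satisfying
$$
\|\partial_{t,x}^\beta(a,b)\|_\infty\lesssim A\quad(|\beta|\le4),\qquad \|\partial_{t,x}^\beta\mathcal La\|_\infty+\nu\|\partial^\beta_{t,x}b_{xx}\|_\infty\lesssim M\quad(|\beta|\le2). \tag{3.2}
$$
With $A,M$ as in §2, this holds for all smooth functions of $w$ that vanish at $w=0$. For constants $\kappa,\kappa'$, consider a real Schwartz solution of
$$
\mathcal LY=aY_{xx}+\kappa a_xY_x+\kappa'a_{xx}Y+\nu(1+b)Y_{xxt}+Q+F+\nu G_x, \tag{3.3}
$$
and write $e=e(Y)$, $d=d(Y)$. We call a product $fg$ *admissible* if there are decompositions $\mathcal Lf=f_0+\partial f_1$ and $\mathcal Lg=g_0+\partial g_1$ such that
$$
\|T(f',g')\|\lesssim Ae,\qquad \|T(f',g_i)\|+\|T(f_i,g')\|\lesssim Me+\nu Ad+\|F\|+\nu A\|G\| \tag{3.4}
$$
for all $T$, $i\in\{0,1\}$, $f'\in\{f,f_x,f_t\}$ and $g'\in\{g,g_x,g_t\}$.

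**Proposition 3.2.** *If $Q$ is a finite sum of admissible products, then there is a function $\mathcal E(t)$, comparable to $e^2$, such that*
$$
\mathcal E'+\tfrac\nu4d^2\lesssim Me^2+\|F\|e+\nu\|G\|_{H^1}^2 .
$$

*Proof.* We write $I_1\equiv I_2$ if $I_1-I_2$ is the time derivative of an $O(Ae^2)$ quantity, plus a term bounded by a multiple of
$$
Me^2+\nu A(e+d)d+\|F\|e+\nu\|G\|_{H^1}(d+Ae).
$$
For small $A$, the functional
$$
\mathcal E_0=\frac12\int Y_t^2+Y^2+(1+a)Y_x^2-\nu Y_tY_{xx}+\frac{\nu^2}2(1+b)Y_{xx}^2
$$
is comparable to $e^2$. By Young's inequality it suffices to show that $\mathcal E_0'+\frac\nu2d^2\equiv0$.

**The basic identity.** We multiply (3.3) by $Y_t-\frac\nu2Y_{xx}$, integrate by parts and use $\|Q\|\lesssim Ae$. This gives
$$
\mathcal E_0'+\frac\nu2d^2\equiv\frac12\int a_tY_x^2+(\kappa-1)\int a_xY_xY_t+\int(\kappa'a_{xx}Y+Q)Y_t. \tag{3.5}
$$

**Terms of top order.** With $h=\frac12(Y_t^2+Y_x^2+Y^2)$ we have
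$$
\begin{gathered}
h_t-(Y_tY_x)_x=Y_t\mathcal LY,\qquad (Y_tY_x)_t-(h-Y^2)_x=Y_x\mathcal LY,\\
Y_x^2=h-Y^2-\tfrac14\Box(Y^2)+\tfrac12Y\mathcal LY.
\end{gathered}\tag{3.6}
$$
Set $\alpha_1=-\frac12a_{tt}-(\kappa-1)a_{xx}$ and $\alpha_2=-(\kappa-\frac12)a_{xt}$. Then
$$
\partial_t\alpha_1-\partial_x\alpha_2=\tfrac12(a_t-\mathcal La_t),\qquad \partial_t\alpha_2-\partial_x\alpha_1=(\kappa-1)(a_x-\mathcal La_x). \tag{3.7}
$$
Each of the multipliers $\alpha_1Y_t$, $\alpha_2Y_x$ and $a_tY$, integrated against $\mathcal LY$, gives a term $\equiv0$. For $aY_{xx}$ we integrate by parts, which yields $O(A^2e^2)$ and, for the first multiplier, the derivative of $-\frac12\int a\alpha_1Y_x^2$. For $\nu(1+b)Y_{xxt}$, an integration by parts yields $O(\nu A(e+d)d)$. The remaining terms of (3.3) have norm $O(Ae+\|F\|+\nu\|G_x\|)$.

We now differentiate $\int\alpha_1h+\alpha_2Y_tY_x$ and use (3.6), (3.7) and (3.2). We obtain
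$$
\frac12\int a_th+(\kappa-1)\int a_xY_xY_t\equiv(\kappa-\tfrac12)\int a_{xxt}Y^2 .
$$
Moreover, $\int a_t\Box(Y^2)\equiv\int(\Box a_t)Y^2$. By the last identity in (3.6), the first two terms on the right of (3.5) are therefore
$$
\equiv\int(\partial_ta_*)Y^2\equiv-2\int a_*YY_t,\qquad a_*=(\kappa-\tfrac12)a_{xx}-\tfrac12a-\tfrac18\Box a .
$$

**Terms of lower order.** Equation (3.3) can be written as $\mathcal LY=Y_0+\partial Y_1$, with $Y_1=aY_x+\nu(1+b)Y_{xt}+\nu G$ and
$$
\|Y_0\|+\|Y_1\|\lesssim Ae+\nu d+\|F\|+\nu\|G\|. \tag{3.8}
$$
By (3.2) and (3.8), the product of $\kappa'a_{xx}-2a_*$ and $Y$ is admissible. It remains to prove that $\int fgY_t\equiv0$ for every admissible product. With $S_0,S_1$ from Lemma 3.1,
$$
\frac d{dt}\Big(\int S_1Y_t+\langle S_0,Y\rangle_{H^1}\Big)=\int(\partial_tS_1+\omega^2S_0)Y_t+\langle\partial_tS_0-S_1,Y\rangle_{H^1}+\int S_1\mathcal LY .
$$
Since $\Lambda$ absorbs any two derivatives, we have $\|S_0\|_{H^1}+\|S_1\|_{H^1}\lesssim Ae$. For the same reason, the right-hand sides of (3.1), measured in $H^1$ and $L^2$ respectively, obey the second bound in (3.4). Finally, $\int S_1\mathcal LY\equiv0$ by (3.8). $\square$

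An important special case of (3.3) is
$$
Y_{tt}+Y=\partial^{2-l}\big[(1+a)\partial^lY+\nu\partial_t\big((1+b)\partial^lY\big)\big]+F+\nu G_x,\qquad l\in\{0,1\}. \tag{3.9}
$$
Expanding gives (3.3) with $(\kappa,\kappa')=(2-l,1-l)$, $Q=0$ and an additional source of norm $O(Me+\nu Ad)$. Young's inequality then yields
$$
\mathcal E'+\tfrac\nu8d^2\lesssim Me^2+\|F\|e+\nu\|G\|_{H^1}^2. \tag{3.10}
$$

## 4 Sobolev and weighted estimates

For $T_1<T_{\max}$ we introduce the template function
$$
\eta=\eta(T_1)=\varepsilon+\sup_{0\le t\le T_1}\Big[\langle t\rangle^{1/2}A(t)+\langle t\rangle\nu A_2(t)+\langle\nu t\rangle^{1/4}\|U(t)\|\Big].
$$
We will choose $\delta>0$ small, then $N$ large, and then $\eta_0$ small. In §§4–6 we assume $\eta\le\eta_0$ and $t\le T_1$. Since $M\lesssim\eta_0/\langle t\rangle$, every term $CM\mathcal E$ is at most $\delta\mathcal E/\langle t\rangle$.

**Proposition 4.1.** *For $0\le j\le N$,*
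$$
e(\partial^j\phi)\lesssim\langle t\rangle^\delta\langle\nu t\rangle^{-j/2}\min\big\{\varepsilon,\ \eta\langle\nu t\rangle^{-1/4}\big\}. \tag{4.1}
$$

*Proof.* Write $e_j=e(\partial^j\phi)$ and $d_j=d(\partial^j\phi)$. We claim that there are energies $\mathcal E_j$, comparable to $e_j^2$, with
$$
\mathcal E_j'+\tfrac\nu8d_j^2\lesssim M\mathcal E_j. \tag{4.2}
$$
The functions $\phi$ and $w$ solve (3.9) with $l=k$ and $l=0$ respectively, where $a=\sigma(w)/w-1$, $b=B(w)/w-1$ and $F=G=0$. So (3.10) covers them.

It remains to consider $Y=\partial^nw$ with $n\ge1$. Put $H=\sigma(w)-w+\nu\partial_tB(w)$, so that $\mathcal LY=\partial^{n+2}H$. This is (3.3) with $a=\sigma'(w)-1$, $b=B'(w)-1$, $\kappa=n+2$, $\kappa'=0$, $G=0$ and
$$
Q=\sigma_2\sum_{p=2}^n\binom{n+2}p\partial^pw\,\partial^{n+2-p}w .
$$
The source $F$ has two parts. The first is $\nu[\partial^{n+2},b]w_t$, whose norm is $O(\nu Ad)$ by (2.1). The second consists of bounded multiples of products of at least three factors $\partial^{p_i}w$, where $\sum p_i=n+2$ and at least two $p_i$ are positive. We apply (2.1) with $s_i=1$ for two such factors and $s_i=0$ for the others, and obtain $O(A^2e)$.

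To check admissibility, let $f=\partial^pw$ and $g=\partial^qw$ with $p+q=n+2$ and $2\le p,q\le n$. Take $f_0=g_0=0$, $f_1=\partial^{p+1}H$ and $g_1=\partial^{q+1}H$. We have
$$
\|\partial^{n+1}H\|\lesssim Ae+\nu d,\qquad \|\partial^2H\|_\infty+\|\partial^3H\|_\infty\lesssim M .
$$
Apply (2.2) with $m_i=n+1$ for $w$ and $H$, and with $m_i=n$ for $w_t$. Only $\partial^2H$ and $\partial^3H$ occur in $L^\infty$, and (3.4) follows. Proposition 3.2 now gives (4.2).

Next, $e_0^2\le\|U\|^2+d_0^2$, and $e_j^2\le d_{j-1}^2+d_j^2$ for $j\ge1$. For $s\in\{0,\frac12\}$ set
$$
\Sigma_s=\sum_{j=0}^N(1+\vartheta\nu t)^{j+s}\mathcal E_j .
$$
If $\vartheta>0$ is small, the dissipation in (4.2) absorbs the derivatives of the weights, except for the contribution of $\|U\|^2$. Hence
$$
\Sigma_s'\le\frac\delta{\langle t\rangle}\Sigma_s+Cs\,\nu\langle\nu t\rangle^{-1/2}\|U\|^2\le\frac{\delta\Sigma_s+Cs\,\eta^2}{\langle t\rangle}.
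$$
Thus $\Sigma_0\lesssim\varepsilon^2\langle t\rangle^\delta$ and $\Sigma_{1/2}\lesssim\eta^2\langle t\rangle^\delta$. $\square$

From now on $a=\sigma'(w)-1$ and $b=B'(w)-1$, unless stated otherwise.

**Proposition 4.2.** *We have*
$$
e(Z\phi)\lesssim\eta\langle t\rangle^{2\delta}\langle\nu t\rangle^{1/4},\qquad \|x\phi\|_{H^k}+\|x\phi_t\|_{H^1}\lesssim\eta\langle t\rangle^{1+2\delta}. \tag{4.3}
$$

*Proof.* We use $[Z,\mathcal L]=0$, $[Z,\partial_x]=-\partial_t$ and $[Z,\partial_t]=-\partial_x$. Abbreviate $\tilde\sigma=\sigma(w)-w$ and $B=B(w)$. Then $Z\phi$ solves (3.9) with $l=k$ and with the source
$$
\begin{aligned}
k=0:&\quad -2\tilde\sigma_{xt}-\nu\partial\big(B_{xx}+2B_{tt}\big),\\
k=1:&\quad -(a\phi_t)_x-\tilde\sigma_t-\nu(B-w)_{tt}-\nu\partial\big(((1+b)\phi_t)_t+B_x+\phi_{tt}\big).
\end{aligned}
$$
Let $I=\|(\phi,\phi_t)\|_{H^r}$. The source has the form $Q_*+F+\nu G_x$. Here $Q_*$ is a quadratic form with constant coefficients in the derivatives of $\phi$ of order at most two, while $\|F\|\lesssim MI$ and $\|G\|_{H^1}\lesssim I$. For $k=1$, the term $\nu(B-w)_{tt}$ belongs to $F$ by (2.3), because each of its factors carries an $x$-derivative.

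Apply Lemma 3.1 to each product in $Q_*$, and let $S$ be the sum of the resulting functions $S_0$. Then $e(S)\lesssim AI$. By (3.1), $\mathcal LS-Q_*$ is bilinear in derivatives of $\phi$ and of $\mathcal L\phi$, so its norm is $O(MI)$. We also have $\nu\|S_{xxt}\|\lesssim MI$, using (2.3) when the two $x$-derivatives fall on different factors. The terms in which $a$ or $b$ multiplies $S$ are $O(A^2I)$.

Therefore $Z\phi-S$ solves (3.9) with $\|F\|\lesssim MI$ and $\|G\|_{H^1}\lesssim I$. By (3.10),
$$
\mathcal E'\lesssim M\mathcal E+(M+\nu)I^2,\qquad \mathcal E(0)\lesssim\varepsilon^2 .
$$
Since $I\lesssim\eta\langle t\rangle^\delta\langle\nu t\rangle^{-1/4}$, Grönwall's inequality gives the first bound in (4.3).

The second bound follows from the identities
$$
x\phi_t=Z\phi-t\phi_x,\qquad x\phi_{tt}=(Z\phi)_t-\phi_x-t\phi_{xt},\qquad \phi=\omega^{-2}\big(-\phi_{tt}+\partial^{2-k}H\big). \tag{4.4}
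$$
Indeed, $\omega^{k-2}\partial^{2-k}$ is bounded on $L^2(\langle x\rangle^2dx)$ and $\|\langle x\rangle H\|\lesssim A\|\langle x\rangle w\|+\|\langle x\rangle w_t\|$. The term with the small factor $A$ is absorbed. $\square$

## 5 Eliminating nonresonant terms from the equation

Let $t\ge1$ and $\lambda=\langle\nu t\rangle^{1/4}$, so that $\nu\le\lambda^4/t$ and $\lambda\lesssim t^{1/4}$. We write $I_1\lessapprox I_2$ if $I_1\lesssim t^{C\delta}I_2$, with $C$ independent of $\delta$ and $N$. By $O_q(I)$ we denote a function whose $L^q$-norm is $\lessapprox I$.

Fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Pi=\chi(t^{-\delta}D)$ and $u=\Pi U$. By (4.1) we can choose $N$ so large that
$$
\|1_{|D|\ge t^\delta/3}U\|_{H^{2r+2}}\lesssim\varepsilon t^{-5}. \tag{5.1}
$$
All multilinear symbols below are smooth, with polynomially bounded derivatives. On functions with frequencies $O(t^\delta)$, the corresponding operators have the form
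$$
T_m(f_1,\dots,f_n)(x)=\int\mathcal K(y)\prod_lf_l(x+y_l)\,dy,\qquad \int\langle y\rangle|\mathcal K(y)|\,dy\lessapprox1. \tag{5.2}
$$
They satisfy Hölder's inequality in the sense of $\lessapprox$, and a weight $x$ can be moved onto any factor at the cost of another operator of this type. From §4 and the definition of $\eta$,
$$
\|u\|_\infty\lessapprox\eta t^{-1/2},\qquad \|\partial^ju\|\lessapprox\eta\lambda^{-1-2j}\quad(0\le j\le4),\qquad \|xu\|\lessapprox\eta t. \tag{5.3}
$$

We have
$$
U_t-i\omega U=\mathcal L\phi=\nu\phi_{xxt}+\partial^{2-k}\tilde H,\qquad \tilde H=\tilde\sigma+\nu bw_t .
$$
By (2.1), $\nu\|\partial^{2-k}(bw_t)\|\lesssim\nu A\|\partial^2U\|\lessapprox\eta t^{-3/2}$. The quartic terms obey the same bound. Using (5.1), we arrive at
$$
u_t=i\omega u+\tfrac\nu2(u+\bar u)_{xx}+\mathcal N_2+\mathcal N_3+O_2(\eta t^{-3/2}),\qquad \mathcal N_n=\sigma_n\partial^{2-k}\Big(\frac{\partial^k(u-\bar u)}{2i\omega}\Big)^n. \tag{5.4}
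$$

Write $u^+=u$ and $u^-=\bar u$. To a term $T_m(u^{\iota_1},\dots,u^{\iota_n})$ we associate the phase $\Phi=\omega(\sum\xi_l)-\sum\iota_l\omega(\xi_l)$. The inequality
$$
\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_1+\xi_2)\ge\big(\omega(\xi_1)+\omega(\xi_2)\big)^{-1}
$$
shows that $1/\Phi$ is polynomially bounded for all quadratic terms. Applied twice, it shows the same for cubic terms with $\iota_1+\iota_2+\iota_3\ne1$. We call these terms nonresonant.

Let $K_2(u)$ be obtained from $\mathcal N_2$ by dividing each symbol by $i\Phi$. Denoting by $K_2'$ its real derivative at $u$, we have
$$
i\omega K_2=K_2'[i\omega u]+\mathcal N_2. \tag{5.5}
$$
Let $K_3(u)$ be obtained in the same way from the nonresonant part of $\mathcal N_3+K_2'[\mathcal N_2]$. We define
$$
V=u+K_1\bar u+K_2(u)+K_3(u),\qquad K_1=\frac{i\nu D^2}{4\omega}.
$$
The function $V$ has frequencies $O(t^\delta)$. By (5.3),
$$
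\|V-u\|\lessapprox\eta t^{-1/2},\quad \|V-u\|_\infty\lessapprox\eta t^{-1},\quad \|V\|\lessapprox\eta\lambda^{-1},\quad \|V_x\|\lessapprox\eta\lambda^{-3}. \tag{5.6}
$$

**Proposition 5.1.** *There is a symbol $m$ with $m(\xi,\xi,-\xi)=ic(\xi)\omega(\xi)^{-3}$ such that*
$$
V_t=i\omega V+\tfrac\nu2V_{xx}+T_m(V,V,\bar V)+O_2(\eta t^{-3/2}). \tag{5.7}
$$

*Proof.* We apply $\partial_t-i\omega$ to $V$ and insert (5.4). The term $-2i\omega K_1\bar u$ cancels $\frac\nu2\bar u_{xx}$. The corrections $K_2$ and $K_3$ cancel all nonresonant terms. What remains of $\mathcal N_3+K_2'[\mathcal N_2]$ has the form $T_m(u,u,\bar u)$.

Every new error is of one of three kinds: it is at least quartic, or it is at least quadratic and contains $\nu\partial^2$, or it is linear and contains $\nu^2\partial^4$. This includes the errors made by replacing $u$ with $V$ in $\frac\nu2u_{xx}$ and in $T_m$. By (2.1) and (5.3), their norms are
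$$
\lessapprox\|u\|_\infty^3\|u\|+\nu\|u\|_\infty\|\partial^2u\|+\nu^2\|\partial^4u\|\lessapprox\eta t^{-3/2}.
$$

To find $m(\xi,\xi,-\xi)$, we insert $u=e^{i\xi x}$ and put $z=(i\xi)^k/(2i\omega(\xi))$. The resonant part of $\mathcal N_3$ has coefficient $3\sigma_3(i\xi)^{2-k}|z|^2z$. Moreover, $\mathcal N_2=\sigma_2(2i\xi)^{2-k}z^2e^{2i\xi x}+\text{c.c.}$ Hence the resonant part of $K_2'[\mathcal N_2]$ has coefficient
$$
2\sigma_2^2(i\xi)^{2-k}|z|^2z\sum_{\iota=\pm1}\frac{\iota(2i\xi)^2}{2i\omega(2\xi)}\cdot\frac1{i\,(2\omega(\xi)-\iota\omega(2\xi))}=\tfrac83\sigma_2^2\xi^2(i\xi)^{2-k}|z|^2z,
$$
because $4\omega(\xi)^2-\omega(2\xi)^2=3$. Since $(i\xi)^{2-k}|z|^2z=i\xi^{2+2k}/(8\omega(\xi)^3)$, the formula follows. $\square$

We now introduce the profile $f=e^{-it\omega}V$.

**Proposition 5.2.** *We have $\|\hat f\|_{H^1}\lessapprox\eta\lambda$.*

*Proof.* Let $J=t\partial+ix\omega$. Since
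$$
\|\partial_\xi\hat f\|=\|(x+t\omega'(D))V\|\lesssim\|JV\|+\|V\|,
$$
it suffices to bound $JV$.

We start with the viscous terms. Estimate (4.1) and the inequality $\|g\|_\infty^2\lesssim\|g\|\|g_x\|$ give $\|(\phi_x,\phi_{xt})\|_\infty\lessapprox\eta\lambda^{-4}$. Each term of $\partial^{1-k}\tilde\sigma$ and $\partial^{1-k}(bw_t)$ contains one of these factors, and we put the weight on the other factor. By (4.3),
$$
\nu\|\langle x\rangle\partial^{1-k}\tilde\sigma\|+\nu\|\langle x\rangle\partial^{1-k}(bw_t)\|\lessapprox\eta^2\nu t\lambda^{-4}\le\eta. \tag{5.8}
$$
We apply $\nu\Pi\partial^2$ to the first two identities in (4.4) and use $\nu t\|\partial^3U\|\lessapprox\eta$. This gives $\nu\|x\Pi\partial^2(\phi_t,\phi_{tt})\|\lessapprox\eta\lambda$. Together with (5.8) and the third identity in (4.4), it implies
$$
\nu\|xu_{xx}\|\lessapprox\eta\lambda,\qquad \|JK_1\bar u\|\lessapprox\nu t\|\partial^3u\|+\nu\|xu_{xx}\|+\|u\|\lessapprox\eta\lambda. \tag{5.9}
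$$

Next, $JU=ZU-x\mathcal L\phi$, and $\|ZU\|\lesssim e(Z\phi)+e(\phi)$. We apply $\Pi$ to this identity. The viscous part of $x\mathcal L\phi$ is covered by (5.8) and (5.9). The terms of order at least three are $O_2(A^2\|\langle x\rangle w\|)=O_2(\eta)$. In the quadratic term, the truncation error is negligible: we place the high-frequency factor in $L^\infty$ using (5.1), and the weight on the other factor. Thus
$$
Ju+x\mathcal N_2=O_2(\eta\lambda),\qquad\text{and in particular}\qquad \|Ju\|\lessapprox\eta t^{1/2}.
$$
On the other hand, (5.5) yields
$$
JK_2=x\mathcal N_2+K_2'[Ju]+O_2(\eta)=x\mathcal N_2+O_2(\eta).
$$
So the term $x\mathcal N_2$ cancels in $JV$. Finally, $\|JK_3\|\lessapprox(t\|u\|+\|xu\|)\|u\|_\infty^2\lessapprox\eta$. $\square$

## 6 Reduced equation

We use the following standard form of the stationary phase formula.

**Lemma 6.1.** *Let $\hat g\in H^1$ be supported in $\{|\xi|\lesssim t^\delta\}$, and put $\xi_*=-x/\sqrt{t^2-x^2}$. Then*
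$$
(e^{it\omega}g)(x)=1_{|x|<t}\,t^{-1/2}e^{i\pi/4+i\sqrt{t^2-x^2}}\,\omega(\xi_*)^{3/2}\hat g(\xi_*)+O_\infty\big(t^{-3/4}\|\hat g\|_{H^1}\big).
$$

*Proof.* Let the support lie in $[-R,R]$, where $1\le R\lesssim t^\delta$. On $[-4R,4R]$ we have $\omega''\gtrsim R^{-3}$. If the phase $t\omega(\xi)+x\xi$ has no critical point in $[-2R,2R]$, one integration by parts suffices.

Otherwise write $\hat g=\hat g(\xi_*)\chi(\xi/2R)+h$. The classical formula applies to the first summand. The second satisfies $|h(\xi)|\lesssim|\xi-\xi_*|^{1/2}\|\hat g\|_{H^1}$. We use this bound directly where $|\xi-\xi_*|\le t^{-1/2}$, and integrate by parts once elsewhere. Both regions contribute $O_\infty(t^{-3/4}\|\hat g\|_{H^1})$. $\square$

Fix $\psi\in C_c^\infty(-1,1)$ with integral one. Set $\psi_t(\xi)=t^{1/2}\psi(t^{1/2}\xi)$ and $\gamma=\psi_t*\hat f$. Proposition 5.2 gives
$$
\|\gamma-\hat f\|_\infty\lessapprox\eta\lambda t^{-1/4},\qquad \|\gamma-\hat f\|\lessapprox\eta\lambda t^{-1/2}. \tag{6.1}
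$$
Moreover, for every $h$,
$$
\|\psi_t*(e^{-it\omega}\hat h)\|_\infty\lesssim\min\big\{t^{1/4}\|h\|,\ t^{1/2}\|h\|_\infty\big\}. \tag{6.2}
$$
The first bound is the Cauchy–Schwarz inequality. For the second, substitute $\zeta=\xi+t^{-1/2}s$ in $\psi_t(\xi-\zeta)e^{-it\omega(\zeta)}$ and remove the affine part of the phase. The result is $t^{1/2}$ times a function of $s$ that is supported in $[-1,1]$ and bounded in $C^2$. Hence its Fourier transform has $L^1$-norm $O(t^{1/2})$.

**Proposition 6.2.** *We have*
$$
\partial_t\gamma=-\tfrac12\nu\xi^2\gamma+\frac{ic(\xi)}t|\gamma|^2\gamma+\mathcal R,\qquad \|\langle\xi\rangle^{r+3}\mathcal R\|_\infty\lessapprox\eta\lambda t^{-5/4}. \tag{6.3}
$$

*Proof.* All terms are supported in $\{|\xi|\lesssim t^\delta\}$, so we may ignore the weight. Lemma 6.1, Proposition 5.2 and the bound $\|V\|_\infty\lessapprox\eta t^{-1/2}$ imply $\|\hat f\|_\infty\lessapprox\eta$. Consequently, $\hat g:=ic|\hat f|^2\hat f$ satisfies $\|\hat g\|_{H^1}\lessapprox\eta\lambda$.

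We insert Lemma 6.1 into the representation (5.2) of $T_m(V,V,\bar V)$. A translation by $y_l$ multiplies $\hat f$ by $e^{iy_l\xi}$, which increases its $H^1$-norm by a factor $O(\langle y_l\rangle)$. Replacing one factor at a time, we obtain the main term
$$
1_{|x|<t}\,t^{-3/2}e^{i\pi/4+i\sqrt{t^2-x^2}}\,\omega(\xi_*)^{9/2}\,m(\xi_*,\xi_*,-\xi_*)\,|\hat f(\xi_*)|^2\hat f(\xi_*)
$$
with error $O_\infty(\eta\lambda t^{-7/4})$. By Proposition 5.1 and Lemma 6.1, this main term equals $t^{-1}e^{it\omega}g$ up to an error of the same size. Hence (5.7) and (6.2) give
$$
\psi_t*\partial_t\hat f=-\tfrac\nu2\,\psi_t*(\xi^2\hat f)+t^{-1}\psi_t*\hat g+O_\infty(\eta\lambda t^{-5/4}).
$$

Three further errors separate this from (6.3). First, $\partial_t\psi_t$ has mean zero, so $|(\partial_t\psi_t)*\hat f|\lesssim t^{-5/4}\|\hat f\|_{H^1}$. Second, $\psi_t*\hat g=ic|\gamma|^2\gamma+O_\infty(\eta\lambda t^{-1/4})$ by (6.1) and the $H^1$-bound on $\hat g$. Third, $|\zeta^2-\xi^2|\lesssim t^{-1/2}|\zeta|+t^{-1}$ on the support of $\psi_t(\xi-\zeta)$. So (5.6) yields
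$$
\nu\big|\psi_t*(\xi^2\hat f)-\xi^2\gamma\big|\lesssim\nu t^{-1/4}\|V_x\|+\nu t^{-3/4}\|V\|\lessapprox\eta\lambda t^{-5/4}.
$$
Here we used $\nu\le\lambda^4t^{-1}$ in the first term and $\nu\le\nu^{1/2}\le\lambda^2t^{-1/2}$ in the second. $\square$

## 7 Proof of main results

We fix $\delta\le\frac1{48}$ so small that each of the finitely many factors $t^{C\delta}$ hidden in $\lessapprox$ is at most $t^{1/120}$. For Theorem 1.2 we also require it to be at most $t^{1/2-\theta}$. Negative powers of $\nu$ are read as $\infty$ when $\nu=0$.

For $1\le t\le\nu^{-6}$ we have $\lambda\lesssim t^{5/24}$. In this range (6.3), (6.1), (5.6) and (5.1) give
$$
\|\langle\xi\rangle^{r+3}\mathcal R\|_\infty\lesssim\eta t^{-31/30},\qquad \|\hat U-e^{it\omega}\gamma\|\lesssim\eta\lambda^{-1}t^{-1/30}. \tag{7.1}
$$

*Proof of Theorem 1.1.*

**Key inequality.** We show that $\eta\le\eta_0$ implies, for every $T_0\ge1$,
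$$
\eta\le C\eta_*,\qquad \eta_*:=T_0^2\varepsilon+T_0^{-1/30}\eta+\eta^2, \tag{7.2}
$$
with $C$ independent of $T_0$, $T_1$ and $\nu$. Taking $T_0$ large and $\eta_0$ small, we conclude that $\eta\le\eta_0$ implies $\eta\lesssim\varepsilon$. The function $\eta$ is continuous in $T_1$, and $\eta(0)\lesssim\varepsilon$. So, for small $\varepsilon_0$, we have $\eta\lesssim\varepsilon$ on $[0,T_{\max})$. Estimate (4.1) then forces $T_{\max}=\infty$, and the theorem follows.

To prove (7.2), we bound the three terms in the template function. For $t\le T_0$ they are $O(T_0^2\varepsilon)$ by (4.1).

**Bounds for $T_0\le t\le\nu^{-6}$.** By (6.2) and (4.1), $\|\langle\xi\rangle^{r+3}\gamma(T_0)\|_\infty\lesssim T_0\varepsilon$. Since $c$ is real, (6.3) and (7.1) yield
$$
\langle\xi\rangle^{r+3}|\gamma(\xi,t)|\lesssim T_0\varepsilon\,e^{-\nu\xi^2(t-T_0)/2}+\eta\int_{T_0}^te^{-\nu\xi^2(t-s)/2}s^{-31/30}\,ds\lesssim\eta_*. \tag{7.3}
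$$
We have $\|\langle\xi\rangle^{-1}e^{-\nu\xi^2\tau/2}\|\lesssim\langle\nu\tau\rangle^{-1/4}$. Splitting the integral at $s=t/2$, we find $\|\gamma\|\lesssim\eta_*\lambda^{-1}$. Hence $\|U\|\lesssim\eta_*\lambda^{-1}$ by (7.1).

Next, $\phi_t=\operatorname{Re}U$ and $\phi=\operatorname{Im}\omega^{-1}U$. We replace $U$ by $V$ using (5.1) and (5.6), and apply Lemma 6.1 to the derivatives of $V$ and $\omega^{-1}V$. With (6.1) and (7.3) this gives
$$
t^{1/2}A\lesssim\|\langle\xi\rangle^{r+3}\gamma\|_\infty+\eta\lambda t^{-1/4+1/120}\lesssim\eta_* .
$$

**Bounds for $t\ge\max\{T_0,\nu^{-6}\}$.** Now $\nu^{-1}\le t^{1/6}$ and $\nu t\ge t^{5/6}$. By (4.1), the part of $U$ with frequencies $|\xi|\ge\frac14$ has $H^{r+1}$-norm
$$
\lesssim\varepsilon t^\delta(\nu t)^{-1}\lesssim\varepsilon t^{-1/2}.
$$
For $|\xi|\le\frac14$ we apply Duhamel's formula to
$$
\hat\phi_{tt}+\nu\xi^2\hat\phi_t+(1+\xi^2)\hat\phi=(i\xi)^{2-k}\widehat{\tilde H}.
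$$
The characteristic roots are $-\frac12\nu\xi^2\pm i\omega_\nu$, where $\omega_\nu=(1+\xi^2-\frac14\nu^2\xi^4)^{1/2}$. On this interval $\omega_\nu\ge1$ and $\omega_\nu''\ge\frac12$.

The free part is a sum of terms $e^{\pm it\omega_\nu}e^{-\nu\xi^2t/2}h(\xi)$ with $\|h\|_{H^1(-1/4,1/4)}\lesssim\varepsilon$. Its $L^2$-norm is $O(\varepsilon(\nu t)^{-1/4})$. The amplitude $e^{-\nu\xi^2t/2}h$ has size and variation $O(\varepsilon)$. By van der Corput's lemma, the free part therefore contributes $O(\varepsilon t^{-1/2})$ to $A$.

For the Duhamel integral, (4.1) gives, for $s\le t$,
$$
\|\tilde H(s)\|_{L^1}\lesssim\eta^2t^{2\delta}\langle\nu s\rangle^{-\frac12-k},\qquad \|\tilde H(s)\|\lesssim\eta^2t^\delta\langle s\rangle^{-\frac12}\langle\nu s\rangle^{-\frac14-\frac k2}.
$$
The kernel $|\xi|^{2-k}e^{-\nu\xi^2\tau/2}$ has norm $O(\langle\nu\tau\rangle^{-1+\frac k2-\frac1{2q}})$ in $L^q(-\frac14,\frac14)$ for $1\le q\le\infty$. We use the $L^1$-bound on $\tilde H$ for $s\le t/2$ and the $L^2$-bound for $s\ge t/2$. For $q\in\{1,2\}$, the $L^q_\xi$-norm of the Duhamel integral is then
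$$
\lesssim\eta^2\nu^{-1}t^{2\delta}\Big[(\nu t)^{-\frac12-\frac1{2q}}+t^{-\frac12}(\nu t)^{-\frac14}\Big]\le\eta^2\Big[(\nu t)^{-\frac14-\frac1{2q}}+t^{-\frac12}\Big],
$$
because $\nu^{-1}t^{2\delta}(\nu t)^{-1/4}\le t^{2\delta-1/24}\le1$. This is $O(\eta^2t^{-1/2})$ for $q=1$ and $O(\eta^2(\nu t)^{-1/4})$ for $q=2$. Altogether, $t^{1/2}A+\lambda\|U\|\lesssim\varepsilon+\eta^2$.

**Bound on $A_2$.** For $t\le\nu^{-2}$ we have $\langle t\rangle\nu A_2\lesssim\langle t\rangle^{1/2}A\lesssim\eta_*$. For $t\ge\nu^{-2}$, estimate (4.1) gives
$$
A_2\lesssim\|\partial^2U\|_{H^r}^{1/2}\|\partial^3U\|_{H^r}^{1/2}\lesssim\varepsilon t^\delta(\nu t)^{-5/4},
$$
so that $\langle t\rangle\nu A_2\lesssim\varepsilon t^{\delta-1/8}\le\varepsilon$. This completes the proof of (7.2). $\square$

From now on, all previous estimates hold globally with $\eta\lesssim\varepsilon$.

*Proof of Theorem 1.2.* For $t\ge1/\nu$, both solutions are $O(\varepsilon\nu^{1/2})$ by Theorem 1.1. So let $t\le1/\nu$.

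**Energy of the difference.** The function $Y=\phi^\nu-\phi^0$ has zero data. It solves (3.9) with $l=k$, $G=0$, $F=\nu\partial^{2-k}\partial_tB(w^0)$ and
$$
1+a=\int_0^1\sigma'\big(sw^\nu+(1-s)w^0\big)\,ds,\qquad 1+b=\int_0^1B'\big(sw^\nu+(1-s)w^0\big)\,ds .
$$
Since $\nu\lesssim\langle t\rangle^{-1}$, hypothesis (3.2) holds with $A=\varepsilon\langle t\rangle^{-1/2}$ and $M=\varepsilon\langle t\rangle^{-1}$. Moreover, $\|F\|\lesssim\varepsilon\nu\langle t\rangle^\delta$. Hence (3.10) gives
$$
\|U^\nu-U^0\|\le e(Y)\lesssim\varepsilon\nu\langle t\rangle^{1+2\delta}. \tag{7.4}
$$

**Pointwise bounds.** For $t\le1$, interpolation between (7.4) and (4.1) bounds $U^\nu-U^0$ in $H^{r+1}$ by $C\varepsilon\nu^{1/2}$. For $t\ge1$, interpolation between (7.4) and (5.1) gives the same bound for $(1-\Pi)(U^\nu-U^0)$.

It remains to treat $u^\nu-u^0$. The forms $K_2$ and $K_3$ do not depend on $\nu$, so (7.4) implies
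$$
\|(V^\nu-V^0)-(u^\nu-u^0)\|\lessapprox\varepsilon\nu t^{1/2}\le\varepsilon\nu^{1/2},\qquad \|f^\nu-f^0\|\lessapprox\varepsilon\nu t. \tag{7.5}
$$
Since $\lambda\lesssim1$, Proposition 5.2 gives $\|x(f^\nu-f^0)\|\lessapprox\varepsilon$. The linear dispersive estimate and the inequality $\|g\|_{L^1}^2\lesssim\|g\|\|xg\|$ yield
$$
\|V^\nu-V^0\|_\infty\lessapprox t^{-1/2}\|f^\nu-f^0\|_{L^1}\lessapprox\varepsilon\nu^{1/2}.
$$
By Bernstein's inequality, $\|u^\nu-u^0\|_{W^{r,\infty}}\lessapprox\varepsilon\nu^{1/2}$. The hidden factor is at most $t^{1/2-\theta}\le\nu^{\theta-1/2}$, which proves the theorem. $\square$

*Proof of Theorem 1.3.*

**The scattering state.** For $\nu=0$, estimate (7.1) holds for all $t\ge1$. By (6.3), $|\gamma^0|$ converges to a limit $\gamma_\infty\lesssim\varepsilon\langle\xi\rangle^{-r-3}$, with error $O(\varepsilon\langle\xi\rangle^{-r-3}t^{-1/30})$. Hence $\gamma^0e^{-ic\gamma_\infty^2\log t}$ has time derivative $O(\varepsilon\langle\xi\rangle^{-r-3}t^{-31/30})$. It converges uniformly to a continuous function $W$ with $|W|=\gamma_\infty$. In the norm $\|g\|_*=\|\langle\xi\rangle g\|_\infty$, which controls the $L^2$-norm, we obtain
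$$
\|\gamma^0-\Theta_0\|_*\lesssim\varepsilon t^{-1/30}.
$$

**Comparison for $\nu>0$.** Let $1\le t\le\nu^{-1/2}$. Then (6.2) and (7.5) give $\|\gamma^\nu-\gamma^0\|_*\lessapprox\varepsilon\nu t^{5/4}$, and the definition of $\Theta_\nu$ gives $\|\Theta_\nu-\Theta_0\|_*\lesssim\varepsilon\nu t$. Since $\nu\le t^{-2}$, it follows that
$$
\|\gamma^\nu-\Theta_\nu\|_*\lesssim\varepsilon t^{-1/30}.
$$
The function $\Theta_\nu$ solves (6.3) with $\mathcal R=0$. Therefore
$$
\partial_t|\gamma^\nu-\Theta_\nu|\le C\varepsilon^2t^{-1}|\gamma^\nu-\Theta_\nu|+|\mathcal R| .
$$
Grönwall's inequality, started at $t=\nu^{-1/2}$, gives for small $\varepsilon_0$
$$
\|\gamma^\nu-\Theta_\nu\|_*\lesssim\varepsilon\nu^{1/60-2C\varepsilon^2}\le\varepsilon\nu^{1/70},\qquad \nu^{-1/2}\le t\le\nu^{-2}. \tag{7.6}
$$
Together with (7.1), this proves (1.4) for $t\le\nu^{-2}$. For $t\ge\nu^{-2}$, both $U^\nu$ and $\Theta_\nu$ have $L^2$-norm $\lesssim\varepsilon(\nu t)^{-1/4}\le\varepsilon\nu^{1/4}$, and (1.4) holds again.

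**Optimality.** Suppose $W\not\equiv0$, and pick $\xi\ne0$ with $W(\xi)\ne0$. At time $t=1/\nu$, estimate (7.6) shows that
$$
|\gamma^0(\xi,t)|-|\gamma^\nu(\xi,t)|\longrightarrow|W(\xi)|\big(1-e^{-\xi^2/2}\big)>0\qquad\text{as }\nu\to0 .
$$
On the other hand, (6.2), (5.6) and (5.1) give
$$
|\gamma^\nu(\xi,t)-\gamma^0(\xi,t)|\lesssim\nu^{-1/2}\|V^\nu-V^0\|_\infty\lesssim\nu^{-1/2}\mathcal D(\nu)+o(1).
$$
Hence $\liminf_{\nu\to0}\nu^{-1/2}\mathcal D(\nu)>0$.

Finally, let $k=1$ and $\nu=0$. The energy
$$
\int\Big(\tfrac12\phi_t^2+\tfrac12\phi^2+\int_0^{\phi_x}\sigma(s)\,ds\Big)\,dx
$$
is conserved and comparable to $\|U^0\|^2$. By (1.4), nonzero data therefore give $W\not\equiv0$. $\square$
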